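\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,total={16cm,25cm]}{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\partial}
\newcommand{\out}{\mathrm{out}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\so}{\mathrm{s}}
\newcommand{\Co}{\mathrm{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{Energy-momentum and angular momentum of interacting Maxwell--Dirac fields in terms of their asymptotes}
\author{Claude}
\date{Autonomous unpublished manuscript}

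\begin{document}
\maketitle

\begin{abstract}
\noindent
Solutions of the massive Maxwell--Dirac system of arbitrary size are considered, whose spinor decays uniformly like $t^{-1-\epsilon}$. It is proved that each of the ten conserved Poincar\'e quantities is the sum of those of a free Maxwell field and of a free Dirac field, the latter taken in an explicitly given gauge. For Coulomb-like tails this yields the infrared term in the angular momentum which Herdegen obtained heuristically. Tails of magnetic type are admitted. So are fields of order $r^{-p}$ with even part of order $r^{-q}$, in the whole range $p>3/2$, $p+q>4$ which guarantees that the conserved quantities are finite.
\end{abstract}

\section{Introduction}

The Coulomb force is felt at arbitrarily late times. It is therefore not obvious that the conserved quantities of electrodynamics can be divided between outgoing matter and outgoing radiation. For the classical Maxwell--Dirac system an answer was proposed by Herdegen \cite{her95}. He proved that the Dirac equation in an external long-range field has unmodified scattering states on the hyperboloids $x^2=\lambda^2$, if the gauge is asymptotically radial. He then argued that the energy-momentum of the interacting system is the sum of two free contributions, while its angular momentum has one more term. This term couples the asymptotic charge distribution to the infrared part of the free electromagnetic field, and it can be absorbed in the phase of the asymptotic spinor. The argument for the interacting system is declared in \cite{her95} to be heuristic: the convergence of the spinor, the rates for the electromagnetic field and the exchange of limits are assumed. The field is also required to have a homogeneous $r^{-2}$ tail of electric type.

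The external field problem was later solved completely in \cite{her21}. For the interacting system with small data, global existence and modified scattering are due to Flato, Simon and Taflin \cite{fst}; see \cite{psa,his,cl} for other approaches, and \cite{cl2} for a recent a priori obstruction to linear scattering. The scalar counterpart is treated in \cite{kwy,chen}, and with a large Maxwell field in \cite{fwy}. Coulomb contributions to angular momentum have also been studied at null infinity \cite{bgp} and for point charges \cite{gl,glw}. We know of no proof of Herdegen's decomposition for the interacting fields, even for small data.

In the present work we prove this decomposition and extend it. No smallness is required. The only hypothesis on the evolution is $\sup_{\x}|\psi(t,\x)|=O(t^{-1-\epsilon})$; the free rate $t^{-3/2}$ and all the asymptotics are deduced from it. We verify the hypothesis for small spinors in an arbitrarily large field. The tail of the field may be of magnetic type, need not be homogeneous, and may decay almost as slowly as $r^{-3/2}$. The results are stated in Section~\ref{sres}. The fields are estimated outside a lightcone in Section~\ref{sext} and inside it in Section~\ref{sint}. The free field and the gauge are constructed in Section~\ref{sas}, and the conserved quantities are computed in Section~\ref{stot}.

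Several ingredients come from earlier work. The hyperboloid form of the Dirac equation, the Coulomb part of our gauge and the phase $H$ below are taken from \cite{her95}. Phases given by line integrals from the origin are used in \cite{fst}. Energy estimates on hyperboloids go back to Klainerman \cite{kla}, and gauge covariant estimates with a separate exterior region to \cite{psa,kwy,fwy}. We also use the Gordon decomposition and the Foldy--Wouthuysen transformation \cite{fw}. Our parity condition is the electromagnetic analog of those of \cite{rt,chr}.

The signature is $(+,-,-,-)$, $x=(t,\x)$ and $r=|\x|$. We use rationalized units and absorb the charge in the fields; this multiplies the conserved quantities of \cite{her95} by $4\pi e^2$. We write $u\lesssim v$ for $u\le\mathrm{const}\,v$, and $L^2_\nu$ for $L^2(\mathbb{R}^3,(1+r)^{2\nu}d^3x)$. A field is \emph{rapidly decreasing} in a region if it is $O((1+|t|+r)^{-n})$ there for every $n$, together with all its covariant derivatives.

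\section{Conserved quantities and asymptotic variables}
\label{sres}

We consider smooth solutions of
\begin{equation}\label{md}
(i\gamma^aD_a-m)\psi=0,\qquad \p^aF_{ab}=J_b=\overline\psi\gamma_b\psi,\qquad D=\p+iA,\quad F=dA,
\end{equation}
with $m>0$. Data at $t=0$ satisfying the constraints are called \emph{admissible} if $\psi(0)$ and its spatial covariant derivatives decrease rapidly, and for all multi-indices $\alpha$
\begin{equation}\label{data}
|\p_{\x}^\alpha F(0,\x)|\lesssim(1+r)^{-p-|\alpha|},\qquad
|F(0,\x)+F(0,-\x)|\lesssim(1+r)^{-q},
\end{equation}
where $3/2<p\le2$ and $p+q>4$. Lowering $p$ slightly if necessary, we fix $\eta$ and $\nu$ with
\begin{equation}\label{nu}
p=2-\eta,\qquad 0<\eta<\tfrac12,\qquad \tfrac12+\eta<\nu<\min\{1,q-\tfrac32\}.
\end{equation}

We use the standard local theory. In a temporal gauge (\ref{md}) is a semilinear symmetric hyperbolic system for $(\psi,A,F)$. Hence smooth solutions are unique up to gauge in domains of dependence, depend continuously on the data on compact sets, and continue as long as $\psi$, $F$ and their covariant derivatives stay bounded. Admissible data are small on distant balls. By finite propagation speed, on bounded time intervals $\psi$ therefore stays rapidly decreasing and $F$ keeps the first bound in (\ref{data}).

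Let $K$ be a Killing field, and put
\[
T_{ab}=-F_{ac}F_b{}^c+\tfrac14g_{ab}F_{cd}F^{cd},\qquad
\Lc_K\psi=K^a\p_a\psi+\tfrac14(\p_aK_b)\gamma^a\gamma^b\psi .
\]
The total quantity associated with $K$ is $Q^{\rm tot}_K=Q_K[F]+Q_K[\psi,A]$, where
\begin{equation}\label{Q}
Q_K[F]=\lim_{R\to\infty}\int\theta(r/R)\,T_{0a}K^a\,d^3x,\qquad
Q_K[\psi,A]=\re\int\psi^\dagger(i\Lc_K-K\cdot A)\psi\,d^3x .
\end{equation}
Here $\theta\in C_0^\infty$ equals $1$ near zero; this is a smooth form of the regularization in \cite[Section 3]{her95}. The Dirac density differs from that of the symmetric tensor by a spatial divergence. It suffices to consider translations and \emph{Lorentz fields} $K^a=\omega^a{}_bx^b$. For the latter the limit exists at $t=0$, since the even part of the density is $O(r^{1-p-q})$. The currents belonging to the two integrals have divergences $-K^aF_{ab}J^b$ and $+K^aF_{ab}J^b$. On a bounded time interval the derivative of the cutoff produces an error bounded by the energy in $r\gtrsim R$, which tends to zero. Thus $Q_K^{\rm tot}$ is conserved. The same remark disposes of the cutoff in all the balance equations below.

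Inside the forward lightcone write $x=\lambda z$, $\lambda=e^\tau$, with $z$ on the unit hyperboloid $\HH$. This is the hyperbolic space, with measure $d\mu=d^3z/z^0$ and distance $d(z,v)$. We denote by $\Sc$ its Schwartz space, defined in the coordinates $\mathbf z$. A two-form splits as $F=d\tau\wedge E-{*}B$, where $E=E[F]$ and $B$ are $\tau$-dependent one-forms on $\HH$. In a \emph{radial gauge}, $x\cdot A=0$, the potential is such a one-form $a$, and $\p_\tau a=E$. The Fock--Schwinger potential of a free field $F'$ is
\[
a[F'](\tau)=\int_{-\infty}^\tau E[F']\,d\tau' .
\]

As in \cite[Section 4]{her95} we put $\chi=\lambda^{3/2}\psi$ and $\beta=\gamma\cdot z$. Spinors on $\HH$ carry the positive product $\langle f,g\rangle=\overline f\beta g$; we write $|f|^2=\langle f,f\rangle$ and $(f,g)=\int\langle f,g\rangle d\mu$. The free Dirac field with asymptote $\chi\sim e^{-im\lambda\beta}g$ has the conserved quantities \cite[Section 5]{her95}
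\begin{equation}\label{Qg}
Q_K[g]=m\,(g,(K\cdot z)\beta g)\quad\text{(translations)},\qquad
Q_K[g]=(g,i\Lc_Kg)\quad\text{(Lorentz fields)}.
\end{equation}
We omit the factor $-ie^{-i\pi\beta/4}$ of \cite{her95}, which does not affect (\ref{Qg}). For a density $\rho\in\Sc$ let
\begin{equation}\label{phi}
\phi(z)=\frac1{4\pi}\int\coth d(z,v)\,\rho(v)\,d\mu(v),\qquad
N(z)=\frac1{4\pi}\int d(z,v)\,\rho(v)\,d\mu(v).
\end{equation}
Then $a^\Co=dN-\tau\,d\phi$ is the transformed Coulomb potential $A^{\rm Coul}_{\rm tr}$ of \cite{her95}.

\begin{thm}\label{main}
Let $(\psi,A)$ be a smooth solution of (\ref{md}) for $t\ge0$ with admissible data, and suppose that for some $\epsilon>0$
\begin{equation}\label{disp}
\sup_{\x}|\psi(t,\x)|\lesssim(1+t)^{-1-\epsilon}.
\end{equation}
\begin{itemize}
\item[(i)] Then $|\psi|\lesssim(1+t)^{-3/2}$, and $|\chi(\tau)|^2$ tends in $\Sc$ to a density $\rho$. There is a unique free Maxwell field $F^\out$ of finite energy such that $\|(F-F^\out)(t)\|_{L^2}\to0$.
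\item[(ii)] Let $F^\pm(x)=\frac12(F^\out(x)\pm F^\out(-x))$. In the region $\lambda\ge1$ there is a radial gauge, unique up to a constant phase, in which
\begin{equation}\label{gauge}
a-a^\Co-a[F^-]\to0\quad\text{in }L^2_{\rm loc}(\HH)\text{ as }\tau\to\infty .
\end{equation}
In this gauge $e^{im\lambda\beta}\chi$ tends in $L^2(\HH)$ to a limit $g$, and $(z^0)^ng\in H^1(\HH)$ for all $n$.
\item[(iii)] For every Killing field $K$ the quantity $Q_K[F^\out]$ exists, and
\begin{equation}\label{split}
Q^{\rm tot}_K=Q_K[F^\out]+Q_K[g].
\end{equation}
\end{itemize}
\end{thm}

Gauge functions in $H^1_{\rm loc}(\HH)$ are allowed in (ii). A $z$-dependent phase changes the angular momentum of $g$, so the prescription (\ref{gauge}) is an essential part of the result. It normalizes the potential of the odd part of $F^\out$ at the origin, and that of the even part at timelike infinity.

For homogeneous tails we recover the formula of \cite{her95}. Below $l=(1,\omega)$ with $\omega\in S^2$, and $d^2l$ is the solid angle.

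\begin{col}\label{mix}
Suppose in addition that $F(0,\x)=F^h(\x)+O(r^{-2-\epsilon'})$, where $\epsilon'>0$ and $F^h$ is smooth and homogeneous of degree $-2$ for $\x\ne0$. Then there is a smooth $V(l)=(0,\mathbf V(\omega))$ with $l\cdot V=0$ such that, for $t=0$ and $r\geq1$, the field $F^\out$ equals
\begin{equation}\label{tail}
\frac1{2\pi}\int(l_aV_b-l_bV_a)\,\delta'(x\cdot l)\,d^2l
\end{equation}
up to a term in $L^2_{\nu'}$, $\nu'>1/2$. There is a radial gauge with $a-a^\Co\to0$, and in it $e^{im\lambda\beta}\chi$ tends to
\begin{equation}\label{H}
f=e^{-iH}g,\qquad H(z)=\frac1{4\pi}\int\frac{z\cdot V(l)}{z\cdot l}\,d^2l .
\end{equation}
For translations (\ref{split}) holds with $f$ in place of $g$. For Lorentz fields
\begin{equation}\label{mixing}
Q^{\rm tot}_K=Q_K[F^\out]+Q_K[f]-\int|f|^2\,KH\,d\mu .
\end{equation}
\end{col}

Here $V$ is the variable $V(-\infty,l)$ of the free field in \cite{her95}, $H$ is the phase introduced in Section 5 there, and the last term in (\ref{mixing}) is the mixing term $\Delta M_{ab}$. Both the gradient (electric) and the divergence-free (magnetic) part of $\mathbf V$ are unrestricted. Only the former enters $H$, because $z\cdot V/z\cdot l=\mathbf V\cdot\nabla_\omega\ln(z\cdot l)$.

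The small solutions of \cite{fst} satisfy (\ref{disp}). The following proposition provides solutions with large fields.

\begin{pr}\label{exist}
Let $(\mathbf E_0,\mathbf B_0)$ be any divergence-free data satisfying (\ref{data}). If $\psi_0$ is close enough to zero in the topology of the seminorms $\sup(1+r)^n|D_{\x}^k\psi_0|$, then the solution with data $(\psi_0,\ \mathbf E_0+\nabla\Delta^{-1}|\psi_0|^2,\ \mathbf B_0)$ exists for all $t\ge0$ and satisfies (\ref{disp}).
\end{pr}

\section{The fields outside a lightcone}
\label{sext}

Split $F=F^\fr+F^\so$, where $F^\so$ solves the Maxwell equations with current $J$ and data $\mathbf E=\nabla\Delta^{-1}|\psi(0)|^2$, $\mathbf B=0$. Then $\p^jF^\so(0)=O(r^{-2-j})$, and $F^\fr$ is a free field whose data obey the first bound in (\ref{data}). In the Kirchhoff formula we shall use the elementary estimate
\begin{equation}\label{mean}
\int_{S^2}(1+|\x+t\omega|)^{-\kappa}d\omega\lesssim(1+|t|+r)^{-\kappa},\qquad 0\le\kappa<2 .
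\end{equation}

\begin{pr}\label{ext}
For admissible data there is $R\ge1$ such that the solution exists in $\Omega_R=\{t\ge0,\ r-t\ge R\}$ and $\psi$ is rapidly decreasing there. If $F^\fr$ is fixed and $\psi(0)\to0$, one may take $R=1$, and each $\sup_{\Omega_1}r^n|D^k\psi|$ tends to zero.
\end{pr}

\begin{proof}
Put $s=r-t$, so that $1\le s\le r$ and $r\ge1+t$ in $\Omega_R$. All integrals are over time slices of $\Omega_R$, and the constants do not depend on $R$. The spinor satisfies $(D^aD_a+m^2)\psi=-\frac i2F_{ab}\gamma^a\gamma^b\psi$. For the array $D^k\psi$ of spacetime derivatives this gives
\[
|(D^aD_a+m^2)D^k\psi|\lesssim\sum_{j+l\le k}|\p^jF||D^l\psi| .
\]
Its Klein--Gordon energy density is $e_k=\frac12(|D^{k+1}\psi|^2+m^2|D^k\psi|^2)$, and the energy flux is at most $\frac12|D^{k+1}\psi|^2$. Fix $n$, and use the weights $w_k=r^{n-k}s^{k+1}$, $0\le k\le n$, which decrease with $k$. The flux through $s=R$ has the favourable sign, so
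\begin{align*}
\frac d{dt}\int w_ke_k+\frac{m^2}2\int\frac{w_k}s|D^k\psi|^2
\le{}&\frac{n-k}2\int\frac{w_{k+1}}s|D^{k+1}\psi|^2\\
&+C\sum_{j+l\le k}\int w_k|D^{k+1}\psi||\p^jF||D^l\psi| .
\end{align*}
Let $\Ec_n=\sum_kc_k\int w_ke_k$ and $\mathcal B_n=\sum_k\int w_ks^{-1}|D^k\psi|^2$. If the constants $c_k$ increase fast enough, the first term on the right is absorbed by the left side for $k+1$. Thus
\begin{equation}\label{En}
\dot\Ec_n+\mathcal B_n\le C\,\Ec_n^{1/2}\sum_{j+l\le k\le n}\big\|w_k^{1/2}|\p^jF||D^l\psi|\big\|_{L^2}.
\end{equation}
The Sobolev inequality on sets of unit size gives
\begin{equation}\label{pt}
|D^l\psi|\lesssim w_{l+1}^{-1/2}\Ec_n^{1/2},\qquad l\le n-1 .
\end{equation}

Let $n\ge20$, and suppose that $\Ec_{n-1}$ is bounded on some time interval starting at $0$. Then $|D^l\psi|\lesssim r^{-(n-2-l)/2}$ for $l\le n-2$, and $\|D^l\psi\|_{L^2}\lesssim1$ for $l\le n$. By the Leibniz rule
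\[
|\p^jJ|\lesssim r^{-9}\quad(j\le n-2),\qquad \|s^2\p^jJ\|_{L^2}\lesssim(1+t)^{-2}\quad(j\le n).
\]
The past cone of a point of $\Omega_R$ stays at distance at least $s$ from the time axis. Hence $\Box F=dJ$, the Kirchhoff formula and (\ref{mean}) give
\begin{equation}\label{Fext}
|\p^jF|\lesssim s^{-1}r^{\eta-1},\qquad j\le n-3 .
\end{equation}
For $F^\fr$ this holds for every $j$. The Maxwell energy inequality with weight $s^4$ gives $\|s^2\p^jF^\so\|_{L^2}\lesssim1$ for $2\le j\le n$.

As $w_k\le w_l$, the terms of the sum in (\ref{En}) to which (\ref{Fext}) applies are bounded by $C(1+t)^{\eta-1}\mathcal B_n^{1/2}$. The other terms contain $\p^jF^\so$ with $j\ge n-2$, so that $k-l-1\ge4$. For them (\ref{pt}) gives
\[
s^{-2}w_k^{1/2}|D^l\psi|\lesssim s^{-2}(s/r)^{(k-l-1)/2}\Ec_n^{1/2}\le(1+t)^{-2}\Ec_n^{1/2}.
\]
Therefore $\dot\Ec_n\lesssim(1+t)^{2\eta-2}\Ec_n$. Since $\eta<1/2$, we obtain $\Ec_n(t)\le C\Ec_n(0)$, where $C$ depends only on the bounds for the data and for $\Ec_{n-1}$.

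Now $\Ec_{19}\lesssim\Ec_{20}$, and $\Ec_{20}(0)$ is small if $R$ is large or $\psi(0)$ is small. By continuity $\Ec_{20}\le1$ as long as the solution exists. Induction on $n$ bounds all $\Ec_n$, and the assertions follow from (\ref{pt}) and (\ref{Fext}).
\end{proof}

\section{Maxwell--Dirac system in the forward lightcone}
\label{sint}

In this section the coordinates are centered at a point of the time axis, such that the Cauchy plane is $t=t_0\ge0$. We work in $\tau\ge\tau_0=\ln(1+t_0)$ and assume that
\begin{equation}\label{rapid}
\psi\ \text{is rapidly decreasing in}\ \{t\ge t_0,\ t-r\le1\}.
\end{equation}
By Proposition \ref{ext} this holds for $t_0=R+1$. At the end we shall return to $t_0=0$.

Let $\nabla$ be the Levi-Civita connection of $\HH$, extended to spinors by $\nabla_X=X^a\p_a+\frac12\beta\,\gamma\cdot X$. It preserves $\langle\cdot,\cdot\rangle$. For an orthonormal frame $e_j$ put $\alpha_j=-\beta\,\gamma\cdot e_j$. Then $\alpha$ and $\beta$ are parallel and hermitian, and they satisfy the usual Dirac relations. In a radial gauge the Dirac equation of \cite[Section 4]{her95} and the conformally invariant Maxwell equations read
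\begin{gather}
i\p_\tau\chi=(\Dc+M\beta)\chi,\qquad \Dc=-i\alpha\cdot(\nabla+ia),\qquad M=me^\tau,\label{dir}\\
\p_\tau E=\curl B-j,\qquad\p_\tau B=-\curl E,\qquad\dv E=|\chi|^2,\qquad\dv B=0 .\label{max}
\end{gather}
Here $j=\langle\chi,\alpha\chi\rangle$ and $J=\lambda^{-3}(|\chi|^2z+j)$. Two identities exploit the growth of $M$. They follow from (\ref{dir}), $\Dc\beta=-\beta\Dc$ and $\p_\tau\Dc=\alpha\cdot E$. The first is the Gordon decomposition
\begin{equation}\label{gor}
j=j'-\p_\tau\Pi,\qquad\Pi=\frac1{2M}\langle\chi,i\beta\alpha\chi\rangle,\qquad
j'=\frac1M\re\langle\chi,\beta\alpha\Dc\chi\rangle-\Pi .
\end{equation}
The second is
\begin{equation}\label{ode}
i\p_\tau\Big[e^{iM\beta}\Big(\chi+\frac{\beta\Dc\chi}{2M}\Big)\Big]
=e^{iM\beta}\frac\beta{2M}\big(\Dc^2-i\Dc+i\alpha\cdot E\big)\chi .
\end{equation}

Write $a=a^\fr+a^\so$ with $a^\fr=a[F^\fr]$, and put $\sD=\nabla+ia^\so$. Let $\|\cdot\|_k$ be the $H^k(\HH)$ norm, formed with $\sD$ for spinors. In this section $F^\so$ is identified with the pair $(E^\so,B^\so)$. Define
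\[
P=\sup\|\chi\|_\infty,\qquad X_k=\sup\|\chi\|_k,\qquad Y_k=\sup\|F^\so\|_k,\qquad Z=\int\|F^\so\|_\infty .
\]
Suprema and unmarked integrals are taken over $[\tau_0,\tau]$. By charge conservation $X_0$ is constant. The inequalities on $\HH$ which we need are collected in the Appendix.

\begin{lem}\label{init}
For every $k$ we have $|\nabla^ka^\fr|+|\nabla^kE^\fr|\lesssim e^{\eta\tau}$ uniformly on $\HH$. The quantities $X_k$ and $Y_k$ are finite as long as the solution is smooth.
\end{lem}

\begin{proof}
The components of $W_b=x^aF^\fr_{ab}$ solve the wave equation, with data of orders $r^{\eta-1}$ and $r^{\eta-2}$. By (\ref{mean}), $|W|\lesssim(1+t)^{\eta-1}$ for $t\ge0$. Since $x\cdot W=0$ and $\lambda\le t$, we get $|E^\fr|=\lambda\sqrt{-W\cdot W}\lesssim\lambda^\eta$ in the whole cone. The same holds for all Lie derivatives of $F^\fr$ along Lorentz fields. Now apply (\ref{lie}) and integrate in $\tau$.

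Let $\Omega$ be the region between the Cauchy plane and a given hyperboloid. Its part with $t-r\ge1$ is bounded, so $\psi$ is rapidly decreasing in $\Omega$, and $X_k<\infty$. Let $F^Q$ be the static field of a smooth, spherically symmetric, compactly supported density with the same total charge as $\psi$. On the hyperboloid $F^Q$ and its derivatives are $O((z^0)^{-2})$, so $F^Q\in H^k$. Any iterated Lorentz Lie derivative of $F^\so-F^Q$ has data $O(r^{-3})$, and its current is rapidly decreasing in $\Omega$. The energy inequality in $\Omega$ for the conformal Killing field $(1+t^2+r^2)\p_t+2tr\p_r$ bounds the corresponding flux through the hyperboloid. This field exceeds $2\p_\tau$ by the future causal vector $((t-1)^2+r^2)\p_t+2(t-1)r\p_r$. Its flux therefore dominates $\int(|E|^2+|B|^2)d\mu$, and (\ref{lie}) gives $Y_k<\infty$.
\end{proof}

\begin{lem}\label{ineq}
Let $I_k=\sum_{i+l\le k}\big\||\nabla^iF^\so||\sD^l\chi|\big\|_0$. Then
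\begin{align}
X_{k+1}&\lesssim X_{k+1}(\tau_0)+\int(X_k+I_k),\label{i1}\\
Y_k&\lesssim Y_k(\tau_0)+\int PX_k,\label{i2}\\
Y_k&\lesssim Y_k(\tau_0)+\sup(e^{-\tau}PX_k)+\int e^{-\tau}P\,(X_{k+1}+e^{\eta\tau}X_k),\label{i3}
\end{align}
with constants depending only on $k$, $m$, $t_0$ and $F^\fr$.
\end{lem}

\begin{proof}
We first remove the growing potential $a^\fr$. With $M_1=(M^2+|a^\fr|^2)^{1/2}$, the matrix
\[
U=\frac{M_1+M+\beta\,\alpha\cdot a^\fr}{\sqrt{2M_1(M_1+M)}}
\]
is unitary, and $U(M\beta+\alpha\cdot a^\fr)U^*=M_1\beta$. It is a smooth function of $a^\fr/M$, equal to $1$ at zero. Put $\sigma=1-2\eta>0$. By Lemma \ref{init} the quantities $U-1$, $\p_\tau U$ and $M_1-M$ are $O(e^{-\sigma\tau})$, with all their derivatives on $\HH$. Hence
\[
i\p_\tau(U\chi)=(-i\alpha\cdot\sD+M\beta+\mathcal R)U\chi,
\]
where $\mathcal R=R^j\sD_j+R^0$ is symmetric and its coefficients are $O(e^{-\sigma\tau})$ in the same sense.

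Apply $\sD^{k+1}$ to this equation. It commutes with $M\beta$. Its commutators with $\p_\tau$ and $\sD_j$ produce $E^\so$, $B^\so$ and the curvature of $\HH$. The $L^2$ estimate gives
\[
\p_\tau\|U\chi\|_{k+1}\lesssim e^{-\sigma\tau}\|U\chi\|_{k+1}+X_k+I_k ,
\]
and (\ref{i1}) follows by the Gronwall inequality.

Let $\Mc(E,B)=(\curl B,-\curl E)$. The group $e^{\tau\Mc}$ is unitary and commutes with the Hodge Laplacian, so it is uniformly bounded on each Sobolev space. By (\ref{moser}), $\|j\|_k\lesssim PX_k$, which gives (\ref{i2}). By (\ref{gor}) the pair $\Phi=(E^\so-\Pi,B^\so)$ satisfies
\begin{equation}\label{Phi}
\p_\tau\Phi=\Mc\Phi-h,\qquad h=(j',\curl\Pi),\qquad
\|h\|_k\lesssim e^{-\tau}P\,(X_{k+1}+e^{\eta\tau}X_k).
\end{equation}
Together with $\|\Pi\|_k\lesssim e^{-\tau}PX_k$ this gives (\ref{i3}).
\end{proof}

For a function $u\geq0$ of $\tau$, let $[u]=\limsup_{\tau\to\infty}\tau^{-1}\ln u$ be its growth exponent.

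\begin{lem}\label{crude}
If $[P]\le\delta$ with $\delta\ge0$, then $[X_k],[Y_k]\le C_k\delta$, where $C_k$ depends only on $k$. If $P$ is bounded on a finite interval, so are all $X_k$ and $Y_k$.
\end{lem}

\begin{proof}
By (\ref{sob}) and (\ref{moser}),
\[
I_0\le PY_0,\qquad I_1\lesssim PY_1+Y_1X_1^{1/2}X_2^{1/2},\qquad I_k\lesssim Y_kX_k\quad(k\ge2).
\]
Use (\ref{i2}) and (\ref{i1}) alternately to bound $Y_0,X_1,Y_1,X_2,\dots$ in this order. The factor $X_2^{1/2}$ is absorbed on the left. Each quantity is bounded by a polynomial in $\tau$, $P$ and the preceding ones.
\end{proof}

\begin{pr}\label{conv}
Suppose that $P\lesssim e^{\delta\tau}$ for some $\delta<1/2$. Then there is a radial gauge in which $e^{iM\beta}\chi$ converges in $\Sc$ as $\tau\to\infty$, and
\begin{equation}\label{abound}
|\nabla^ka|+|\nabla^kE|\lesssim e^{\eta\tau}(z^0)^{C_k}\quad\text{for all }k.
\end{equation}
\end{pr}

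\begin{proof}
We may assume $\delta\ge\eta$. Put $c=1-2\delta>0$.

\emph{Step 1. The cost of a derivative.} Suppose that $Z\lesssim e^{\xi\tau}$ with $\xi\ge\delta$; by Lemma \ref{crude} this is true for some $\xi$. We claim that
\begin{equation}\label{freq}
X_{k+1}\lesssim e^{(\delta+k\xi)\tau},\qquad Y_k\lesssim e^{k\xi\tau},\qquad k\ge0 .
\end{equation}
Argue by induction on $k$. We know that $X_k\lesssim e^{k\xi\tau}$. We use $I_0\le PY_0$, and for $k\ge1$ the bound $I_k\lesssim PY_k+\|F^\so\|_\infty X_k$ from (\ref{moser}). Since $ZX_k\lesssim e^{(\delta+k\xi)\tau}$ for $k\geq1$, inequality (\ref{i1}) gives $X_{k+1}\lesssim e^{\delta\tau}(e^{k\xi\tau}+Y_k)$. Inserting this into (\ref{i3}) we get
\[
Y_k\lesssim e^{k\xi\tau}+\int e^{-c\tau}Y_k .
\]
The Gronwall inequality proves (\ref{freq}). Letting $k\to\infty$ in (\ref{lk}) we also obtain
\begin{equation}\label{sup}
\big[\|\sD^l\chi\|_\infty\big]\le[P]+l\xi .
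\end{equation}

\emph{Step 2. Lowering $\xi$.} By (\ref{Phi}), (\ref{freq}) and interpolation, $\|h\|_\kappa\lesssim e^{(\kappa\xi-c)\tau}$ for real $\kappa\ge0$. Let $\mathbb P$ be the orthogonal projection onto gradients, applied to the electric component. The field $(1-\mathbb P)\Phi$ is divergence-free and solves (\ref{Phi}) with the projected source. Apply the Duhamel formula and the Strichartz estimate (\ref{str}) on unit intervals, and let $\kappa\downarrow1$. This gives
\[
\Big[\int\|(1-\mathbb P)\Phi\|_\infty\Big]\le(\xi-c)_+ .
\]
The gradient part satisfies $\p_\tau\mathbb P\Phi=-\mathbb Pj'$. By (\ref{gor}) and (\ref{sup}), $[\|j'\|_\infty]\le\xi-c$. We use (\ref{log}) with $\ell=e^{-C\tau}$ and $C$ large, and find $[\|\mathbb Pj'\|_\infty]\le\xi-c$. Finally $\|\Pi\|_\infty\lesssim e^{-c\tau}$. Thus $[Z]\le(\xi-c)_+$, and $\xi$ may be replaced by $\max\{\delta,\xi-c/2\}$. After finitely many repetitions $\xi=\delta$.

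\emph{Step 3. Lowering $[P]$.} Integrate (\ref{ode}) at fixed $z$. By (\ref{sup}) with $\xi=\delta\geq\eta$ we have $[\|\Dc^l\chi\|_\infty]\le[P]+l\delta$ for $l=1,2$. Also $\int\|E\|_\infty\lesssim e^{\delta\tau}$. Hence $[P]\le([P]-c)_+$, which forces $[P]\le0$. By Lemma \ref{crude}, $[X_k]\le0$ and $[Y_k]\le0$ for all $k$.

\emph{Step 4. Weights and convergence.} All derivatives of $B^\so(\tau_0)$ are bounded. The Poincar\'e lemma in the coordinates $\mathbf z$ gives a radial gauge in which $a^\so(\tau_0)$ has polynomially bounded derivatives. By Step 3 and Lemma \ref{init}, all derivatives of $a-a^\so(\tau_0)$ and of $E$ are $O(e^{\eta\tau})$ uniformly. This proves (\ref{abound}).

Put $\sD_0=\nabla+ia^\so(\tau_0)$. The norms $\|u\|_{n,k}=\sum_{l\le k}\|(z^0)^n\sD_0^lu\|_0$ define the topology of $\Sc$. Where $t-r\ge1$ we have $z^0\le e^\tau$, and elsewhere (\ref{rapid}) applies. So Step 3 gives $[\|\chi\|_{n,k}]\le n$ for every $k$. The right side of (\ref{ode}) and the correction $\beta\Dc\chi/2M$ have $\|\cdot\|_{n,k}$ norms at most $Ce^{-\sigma\tau}\|\chi\|_{n,k+2}$. Each integration of (\ref{ode}) therefore lowers a positive growth exponent by $\sigma$, or to zero, for all $k$ at once. After finitely many integrations the right side is integrable in $\|\cdot\|_{n,k}$, and the correction tends to zero. This proves the convergence.
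\end{proof}

In the cone we have
\begin{equation}\label{comp}
|\chi|^2\le2\lambda^2t\,|\psi|^2,\qquad|\psi|^2\le2t^{-3}(z^0)^4|\chi|^2 .
\end{equation}
Since $\lambda\le t$, the first inequality shows that (\ref{disp}) implies the hypothesis of Proposition \ref{conv}. The second inequality, together with (\ref{rapid}), shows that its conclusion implies $|\psi|\lesssim(1+t)^{-3/2}$.

Equations (\ref{dir}) and (\ref{max}) express the $\tau$-derivatives through those on $\HH$. Under (\ref{disp}), each spacetime covariant derivative of $\psi$ is thus $O(\lambda^C(z^0)^{-n})$, for some $C$ and all $n$. In a region $t-r\le\mathrm{const}$ we have $\lambda\lesssim z^0$, so $\psi$ is rapidly decreasing in every such region. Hence (\ref{rapid}) holds also for $t_0=0$, and \emph{Proposition \ref{conv} applies to the cone of the origin}, with $\tau_0=0$.

\begin{proof}[Proof of Proposition \ref{exist}]
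Take $R=1$ in Proposition \ref{ext} and $t_0=2$. The region below the hyperboloid $\tau=\tau_0$ is covered by $\Omega_1$ and a compact set. On the latter the solution exists and is close to $(0,F^\fr)$, by continuous dependence. The proof of Lemma \ref{init} then shows that $\varepsilon=X_3(\tau_0)+Y_2(\tau_0)$ tends to zero with $\psi_0$.

For $k\le2$ we have $I_k\lesssim Y_2X_k$. As long as $Y_2\le1$, inequality (\ref{i1}) therefore gives $P\lesssim X_3\lesssim\varepsilon(1+\tau)^3$, and (\ref{i3}) gives $Y_2\lesssim\varepsilon+\varepsilon^2$. For small $\varepsilon$ these bounds persist by continuity. By Lemma \ref{crude} the solution continues to all $\tau$. Proposition \ref{conv} and (\ref{comp}) give (\ref{disp}).
\end{proof}

\section{Asymptotic electromagnetic field and the gauge}
\label{sas}

From now on we assume the hypotheses of Theorem \ref{main} and use the cone of the origin. Let $f_0\in\Sc$ be the limit in Proposition \ref{conv}, and $\rho=|f_0|^2$. For $t>0$ the asymptotic current $J^\Co=\lambda^{-3}\rho(z)z$, extended by zero, is the source of
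\begin{equation}\label{FC}
F^\Co_{ab}(x)=\frac1{4\pi}\int\frac{x_av_b-x_bv_a}{((v\cdot x)^2-x^2)^{3/2}}\,\rho(v)\,d\mu(v).
\end{equation}
In the cone $E[F^\Co]=-d\phi$ and $B[F^\Co]=0$. The field $F^\Co$ is odd and homogeneous of degree $-2$. It is also smooth for $x\ne0$. For spacelike $x$ the integrand has no singularity. For $t\ne0$ take $\mathbf y=\x-t\mathbf v/v^0$ as the integration variable. The singularity is then fixed and of order $|\mathbf y|^{-2}$, while $\rho$ vanishes to infinite order at the speed of light. Thus $|\p^kF^\Co|\lesssim(|t|+r)^{-2-k}$.

We identify a two-form at time $t$ with its pair $(\mathbf E,\mathbf B)$, and $\Mc$ now denotes the Maxwell generator on $\mathbb R^3$. By finite propagation speed $e^{t\Mc}$ preserves the weighted $L^2$ spaces, and
\begin{equation}\label{fs}
\|(t+r)e^{(t-t')\Mc}\Phi\|_{L^2}\le\|(t'+r)\Phi\|_{L^2},\qquad 0\le t\le t'.
\end{equation}

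\begin{pr}\label{out}
There is a free field $F^\out$ such that, for $t\ge1$,
\begin{equation}\label{G}
F=F^\Co+F^\out+G,\qquad\|(t+r)G(t)\|_{L^2}\lesssim t^{\eta-1/2}.
\end{equation}
Moreover $F^+(0)\in L^2_\nu$ and $F^-(0)\in L^2_{1-\nu}$. The quantities $Q_K[F^\out]$ exist and are conserved.
\end{pr}

\begin{proof}
Let $S=\vartheta(\tau)\,d\tau\wedge\Pi$, where $\vartheta$ is smooth, vanishes for $\tau\le1$ and equals $1$ for $\tau\ge2$. By Proposition \ref{conv}, $\Pi=O(e^{-\tau})$ and $j'=O(e^{(\eta-1)\tau})$ in $\Sc$. Define $J'$ by
\begin{equation}\label{cur}
J_b=J^\Co_b+\p^aS_{ab}+J'_b .
\end{equation}
For $\tau\ge2$, equations (\ref{max}) and (\ref{gor}) give
\[
J'=\lambda^{-3}\big((|\chi|^2-\dv\Pi-\rho)\,z+j'\big),\qquad
|\chi|^2-\dv\Pi-\rho=\int_\tau^\infty\dv j'\,d\tau' .
\]
Passing to Cartesian components costs only powers of $z^0$. Hence for $\lambda\ge1$ and every $n$
\begin{equation}\label{Sb}
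|S|\lesssim t^{-3}(z^0)^{-n},\qquad|dS|+|J'|\lesssim t^{\eta-4}(z^0)^{-n}.
\end{equation}
In the rest of the half-space $t\ge1$ we have $S=0$, and $J'$ decreases rapidly.

It follows that $\Phi=F-F^\Co-S$ satisfies $\p_t\Phi=\Mc\Phi+h$, where $h$ and the divergences of $\Phi$ are $O((t+r)^{\eta-4})$. Put
\[
G(t)=S(t)-\int_t^\infty e^{(t-t')\Mc}h(t')\,dt' .
\]
Since $\|(t+r)h\|_{L^2}\lesssim t^{\eta-3/2}$, the bound in (\ref{G}) follows from (\ref{fs}) and (\ref{Sb}). The field $F^\out=F-F^\Co-G$ satisfies $\p_tF^\out=\Mc F^\out$. Its divergences are constant in time and tend to zero as distributions, so they vanish.

Since $p>3/2$, both $F(1)-F(0)$ and $\Mc(F-F^\Co)(1)$ belong to $L^2_1$. So does $G(1)$, and therefore so does $F^\out(0)-F^\out(1)$. For $r\ge1$ we conclude that
\begin{equation}\label{out0}
F^\out(0)=F(0)-F^\Co(0)\quad\text{modulo }L^2_1 .
\end{equation}
As $F^\Co$ is odd, (\ref{data}) and (\ref{nu}) give the statement on $F^\pm(0)$. For a Lorentz field $K$ the even part of the density of $Q_K[F^\out]$ at $t=0$ is bounded by $Cr|F^+||F^-|$, which is integrable.
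\end{proof}

This completes the proof of Theorem \ref{main}(i); uniqueness follows from conservation of energy.

We turn to the potentials. The components $E$, $B$ of a two-form $\Phi$ are bounded by $Ct^2|\Phi|$. Along the ray $x=(t,t\mathbf u)$ we have $d\tau=dt/t$, and $d\mu=(z^0)^4d^3u$. On $\HH_L=\{z^0\le L\}$ we have $t-r\ge t/(2L^2)$. The Minkowski inequality therefore gives
\begin{equation}\label{ray}
\Big\|\int_{t_1<t<t_2}(|E|+|B|)\,d\tau\Big\|_{L^2(\HH_L)}
\lesssim L^2\int_{t_1}^{t_2}t^{-1/2}\,\|\Phi(t)\|_{L^2(t-r\ge t/(2L^2))}\,dt .
\end{equation}
Let $\tau_t(z)=\ln(t/z^0)$ be the value of $\tau$ on the plane of time $t$. By (\ref{ray}), $a[F']$ is defined for every free field $F'$ of finite energy, and
\begin{equation}\label{near}
\Big\|\sup_{\tau\le\tau_t}|a[F']|\Big\|_{L^2(\HH_L)}\lesssim L^2t^{1/2}.
\end{equation}
Approximation by smooth fields shows that it is a potential for $F'$.

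On divergence-free data $e^{t\Mc}$ agrees with
\begin{equation}\label{W}
\mathcal W(t)=\cos t|\nabla|+\Mc\,|\nabla|^{-1}\sin t|\nabla| .
\end{equation}
This operator is uniformly bounded on $L^2$, and its kernel is supported on $|\x-\mathbf y|=t$. If $F'(0)\in L^2_\nu$, the norm on the right of (\ref{ray}) is thus $O((L^2/t)^\nu)$. By (\ref{G}) the same bound holds for $G$. For $\Phi=F'$ or $\Phi=G$ we obtain
\begin{equation}\label{far}
\Big\|\int_{\tau_t}^\infty(|E|+|B|)\,d\tau\Big\|_{L^2(\HH_L)}\lesssim L^4t^{1/2-\nu},\qquad t\ge1 .
\end{equation}
For $F'$ only $1/2<\nu\le1$ was used.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $\tau\ge0$ define
\begin{equation}\label{astar}
a^*=a^\Co+a[F^-]+b,\qquad b(\tau)=-\int_\tau^\infty E[F^++G]\,d\tau' .
\end{equation}
By (\ref{far}), $b\to0$ in $L^2_{\rm loc}$. Let $a$ be the potential of Proposition \ref{conv}. Since $\p_\tau a^*=E$, the difference $a-a^*$ does not depend on $\tau$. Its exterior derivative is $-{*}B[F^++G]-db$. By (\ref{far}), the average of this expression over $[\tau,\tau+1]$ tends to zero as a distribution. So $a-a^*=d\Lambda$ with $\Lambda\in H^1_{\rm loc}(\HH)$.

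By (\ref{near}) and (\ref{far}) the norm of $d\Lambda$ in $L^2(\HH_L)$ grows at most polynomially in $L$. Thus $a^*$ is the required gauge, and the limit in it is $g=e^{i\Lambda}f_0$, which has the stated regularity. Two radial gauges satisfying (\ref{gauge}) differ by a $\tau$-independent form which tends to zero. This proves uniqueness.
\end{proof}

\section{Total conserved quantities}
\label{stot}

We evaluate $Q^{\rm tot}_K$ at time $t$ and let $t\to\infty$. For a Lorentz field $K$, which is tangent to $\HH$, we write
\[
\Theta_t[a]=\int_{z^0\le t}\rho(z)\,a(K)\big|_{\tau=\tau_t(z)}\,d\mu(z).
\]
For $a=a^\Co$ or $a=a[F']$, extending this integral to all of $\HH$ changes it by $o(1)$. This follows from the boundedness of $dN$ and $d\phi$, from (\ref{near}) and from the rapid decrease of $\rho$. The kernels in (\ref{phi}) are symmetric and Lorentz invariant, so, as observed in \cite{her95},
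\begin{equation}\label{zero}
\int\rho\,K\phi\,d\mu=\int\rho\,KN\,d\mu=0 .
\end{equation}

\begin{lem}\label{matter}
For translations $Q_K[\psi,A](t)\to Q_K[g]$. For Lorentz fields
\[
Q_K[\psi,A](t)=Q_K[g]-\Theta_t[a^\Co]-\Theta_t[a[F^-]]+o(1).
\]
\end{lem}

\begin{proof}
The density is gauge invariant, and by (\ref{rapid}) only the region $\lambda\ge1$ contributes in the limit. There we use the gauge of Proposition \ref{conv}. On the plane of time $t$ we have $d^3x=\lambda^3d\mu/z^0$. If $u,v$ lie in the same eigenspace of $\beta$, then $u^\dagger v=z^0\langle u,v\rangle$. Products between different eigenspaces carry the factors $e^{\pm2imt/z^0}$, and their integrals tend to zero by the Riemann--Lebesgue lemma. Hence, if $u_\tau\to u$ and $v_\tau\to v$ in $\Sc$, then
\[
\int_{\lambda\ge1}\lambda^{-3}(e^{-iM\beta}u_\tau)^\dagger e^{-iM\beta}v_\tau\,d^3x\to(u,v).
\]
For a translation, (\ref{dir}) and (\ref{abound}) give $\lambda^{3/2}iK^aD_a\psi=m(K\cdot z)\beta\chi+O(\lambda^{\eta-1})$ in $\Sc$. This proves the first statement.

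For a Lorentz field, $\Lc_K$ commutes with $\lambda$ and $\beta$. The term with $i\Lc_K$ in (\ref{Q}) therefore tends to $Q_K[f_0]$. The other term is $-\int a(K)J_0\,d^3x$, and we insert (\ref{cur}). The current $J^\Co$ gives $-\Theta_t[a]$. By (\ref{abound}),
\[
|a(K)|+t\,|\p(a(K))|\lesssim t^\eta(z^0)^C .
\]
In view of (\ref{Sb}), $J'$ contributes $O(t^{2\eta-1})$. After an integration by parts in space, $S$ contributes $O(t^{\eta-1})$. Thus
\[
Q_K[\psi,A](t)=Q_K[f_0]-\Theta_t[a]+o(1)=Q_K[g]-\Theta_t[a^*]+o(1),
\]
where we used $Q_K[g]=Q_K[f_0]-\int\rho\,K\Lambda\,d\mu$. Finally $\Theta_t[b]\to0$ by (\ref{far}).
\end{proof}

The two terms $\Theta_t$ will cancel against the electromagnetic field, although we have no bound showing that the second one converges. Let $Q_K[F^\Co,F']$ denote the cross term in $Q_K[F^\Co+F']$.

\begin{lem}\label{field}
Let $\rho\in\Sc$ be any real density, $F^\Co$ its field (\ref{FC}), $K$ a Lorentz field and $F'$ a free field of finite energy. Then, as $t\to\infty$:
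\begin{itemize}
\item[(a)] $Q_K[F^\Co](t)=\Theta_t[a^\Co]+o(1)$;
\item[(b)] if $F'(-x)=-F'(x)$, then $Q_K[F^\Co,F'](t)=\Theta_t[a[F']]+o(1)$;
\item[(c)] if $F'(0)\in L^2_{\nu'}$ for some $\nu'>1/2$, then $Q_K[F^\Co,F'](t)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
For any two-form $\Phi$,
\begin{equation}\label{torque}
-K^a\Phi_{ab}J^{\Co\,b}\,d^4x=\rho\,E[\Phi](K)\,d\tau\,d\mu .
\end{equation}

(a) Let $W_b=T_{ab}[F^\Co]K^a$. The field $F^\Co$ has the form $x\wedge k$, and $K\cdot x=0$. It follows that $x\cdot W=0$. Apply the divergence theorem in the region $0<x^0<t$, $|x^2|>\varepsilon^2$. There is no flux through $x^2=\pm\varepsilon^2$. There is none through $x^0=0$ either, because $W_0$ is odd and the cutoff is even. By (\ref{torque}) and (\ref{zero}),
\[
Q_K[F^\Co](t)=-\lim_{\varepsilon\to0}\int\rho\,K\phi\,(\tau_t-\ln\varepsilon)_+\,d\mu
=\int\rho\,(KN-\tau_tK\phi)\,d\mu .
\]

(b) Near the origin $|K||F^\Co|\lesssim1/(|t|+r)$, which is locally square integrable uniformly in $t$. The cross term with a fixed cutoff is thus continuous down to $t=0$. There it vanishes, because its density is a product of three odd factors. The divergence of its current is (\ref{torque}) with $\Phi=F'$, which is integrable over $0<x^0<t$ by (\ref{ray}). Its integral is $\int\rho\,a[F'](K)|_{\tau_t}\,d\mu$.

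(c) The cross term is the absolutely convergent pairing of $\mathcal W(t)F'(0)$ with a function $t^{-1}\Psi(\x/t)$, where $|\p^k\Psi|\lesssim(1+r)^{-1-k}$. The Kirchhoff formula gives $|\mathcal W(1)^*\Psi|\lesssim(1+r)^{-1}$. By duality and scaling,
\[
|Q_K[F^\Co,F'](t)|\lesssim\int\frac{|F'(0,\x)|}{t+r}\,d^3x .
\]
Since $\nu'>1/2$, this tends to zero by dominated convergence.
\end{proof}

Part (a) is the continuous version of the mass moment stored in the late-time Coulomb field of point charges \cite{gl}. That the corresponding density vanishes on hyperboloids was noted in \cite{her95,glw}.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For a translation, $\|(F-F^\out)(t)\|_{L^2}\to0$ gives $Q_K[F](t)\to Q_K[F^\out]$, and Lemma \ref{matter} completes the proof. For a Lorentz field insert (\ref{G}) into $Q_K[F]$. The terms containing $G$ are bounded by a multiple of
\[
\|(t+r)G\|_{L^2}\big(\|F^\Co\|_{L^2}+\|F^\out\|_{L^2}+\|G\|_{L^2}\big)\to0 .
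\]
Apply Lemma \ref{field}, with $F^-$ in (b) and $F^+$ in (c). This gives
\[
Q_K[F](t)=Q_K[F^\out]+\Theta_t[a^\Co]+\Theta_t[a[F^-]]+o(1).
\]
Adding Lemma \ref{matter} and letting $t\to\infty$ we obtain (\ref{split}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{mix}]
By (\ref{data}), $F^h$ is odd. By (\ref{out0}), for $r\ge1$ the field $F^\out(0)$ equals $\Phi^h=F^h-F^\Co(0)$ modulo $L^2_{\nu'}$, with some $\nu'\in(1/2,1)$. The field $\Phi^h$ is odd and homogeneous of degree $-2$. It is divergence-free on $\mathbb R^3$, being the distributional limit of $R^2F^\out(0,R\x)$. Its Fourier transform is therefore odd, transverse, homogeneous of degree $-1$ and smooth away from zero. Fourier inversion in polar coordinates gives
\[
\Phi^h(\x)=\frac1{2\pi}\int\delta'(\omega\cdot\x)\,(\mathbf e,\mathbf b)(\omega)\,d\omega,
\]
with odd tangent fields $\mathbf e$, $\mathbf b$ on $S^2$. For $\mathbf V=\mathbf e-\omega\times\mathbf b$, the odd parts of $\mathbf V$ and $\omega\times\mathbf V$ are $\mathbf e$ and $\mathbf b$. This proves (\ref{tail}).

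Choose an even $u\in C_0^\infty(-1,1)$ with integral $1$, and put
\[
A^V_a(x)=\frac1{2\pi}\int u(x\cdot l)\,V_a(l)\,d^2l .
\]
Its field $F^V$ is free and odd, and $F^V(0)=\Phi^h+O(r^{-3})$. Since $A^V=0$ for $t-r>1$,
\[
a[F^V]\to-d\int_0^\infty z\cdot A^V(\lambda z)\,d\lambda=-dH .
\]

The field $F'=F^--F^V$ is odd and has data in $L^2_{\nu'}$. By (\ref{far}), $a[F']$ has a limit $a_\infty$ in $L^2_{\rm loc}$. Both (b) and (c) of Lemma \ref{field} apply to $F'$. They give $\int\rho'\,a_\infty(K)\,d\mu=0$ for every test function $\rho'$ and every Lorentz field $K$, so $a_\infty=0$.

Hence $a[F^-]\to-dH$. The gauge $a^*+dH$ is asymptotic to $a^\Co$, and the limit spinor in it is $f=e^{-iH}g$. This phase does not affect (\ref{Qg}) for translations. For Lorentz fields $Q_K[g]=Q_K[f]-\int|f|^2KH\,d\mu$, and (\ref{mixing}) follows from (\ref{split}).
\end{proof}

We end this section with the role of the hypotheses. The range of exponents cannot be enlarged. Take $\psi=0$, $\mathbf B=0$ and the divergence-free field
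\[
\mathbf E=\big((1+r^2)^{-(p+1)/2}+x^3(1+r^2)^{-(q+2)/2}\big)\,\mathbf e_3\times\x,\qquad q\ge p .
\]
It satisfies (\ref{data}). For $p=3/2$ its energy is infinite. For $p+q=4$ the even part of the boost density $\frac12x^3|\mathbf E|^2$ is nonnegative and of exact order $r^{-3}$, so the limit in (\ref{Q}) is infinite.

Nor can (\ref{disp}) be omitted. The system (\ref{md}) has nonzero smooth stationary solutions whose spinor decays exponentially in space, with all its derivatives \cite{egs}. Their data are admissible. For them $\chi(\tau)$ tends to zero almost everywhere while its norm is constant, so no limit $g$ exists. We do not know whether the exponent $1$ in (\ref{disp}) can be lowered.

\section{Conclusions}

The following has been established for the interacting Maxwell--Dirac system.
\begin{itemize}
\item[(i)] A solution with admissible data of any size, whose spinor decays like $t^{-1-\epsilon}$, decays at the free rate and has free Maxwell and Dirac asymptotes. This applies to small spinors in arbitrarily large fields.
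\item[(ii)] In the gauge (\ref{gauge}) all ten conserved quantities are sums of two free contributions. This holds in the sharp range $p>3/2$, $p+q>4$, and time reversal gives the same statement for incoming fields.
\item[(iii)] For homogeneous $r^{-2}$ tails the result is the decomposition of \cite{her95}, with the same mixing term and the same phase. Tails of magnetic type do not obstruct it, provided that the angular momentum of the free field is measured by the regularized Cauchy integral (\ref{Q}). For such tails this integral may differ from the flux through null infinity, as shown in \cite{her95}.
\end{itemize}

\appendix
\section{Inequalities on the hyperboloid}

Let $\sD$ be a metric connection on a vector bundle over $\HH$. The constants below do not depend on $\sD$. The Kato inequality $|\nabla|u||\le|\sD u|$ and the scalar Sobolev inequalities give
\begin{equation}\label{sob}
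\|u\|_{L^6}\lesssim\|u\|_1,\qquad\|u\|_\infty\lesssim\|u\|_2 .
\end{equation}
Hamilton's inequality \cite[Section 12]{ham} states that $\|\sD^iu\|_{L^{2k/i}}\lesssim\|u\|_\infty^{1-i/k}\|\sD^ku\|_0^{i/k}$. It is proved by integration by parts alone, so it holds for every metric connection. With the H\"older inequality it yields
\begin{equation}\label{moser}
\big\||\sD^iu||\sD^lv|\big\|_0\lesssim\|u\|_\infty\|v\|_k+\|v\|_\infty\|u\|_k,\qquad i+l\le k .
\end{equation}
Landau's inequality along geodesics, in a parallel frame, gives $\|\sD u\|_\infty^2\lesssim\|u\|_\infty\|\sD^2u\|_\infty$. By iteration and (\ref{sob}),
\begin{equation}\label{lk}
\|\sD^lu\|_\infty\lesssim\|u\|_\infty^{1-l/k}\|u\|_{k+2}^{l/k},\qquad l\le k .
\end{equation}

For a tensor field $u$, and with $K_i$ running through a fixed basis of Lorentz fields,
\begin{equation}\label{lie}
|\nabla^ku|\lesssim\sum_{l\le k}|\Lc_{K_1}\cdots\Lc_{K_l}u| .
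\end{equation}
Since $\Lc_K$ commutes with $\nabla$, it suffices to take $k=1$. On a compact set the claim is clear. At a point with $|\mathbf z|\ge1$ take the boost along $\mathbf z$, and the rotations about two orthogonal axes perpendicular to $\mathbf z$, divided by $|\mathbf z|$. These three fields have bounded coefficients in the basis. At the given point they are orthonormal and have bounded covariant derivatives. This proves (\ref{lie}).

For a smooth Riemannian metric in three dimensions, the local Strichartz estimates \cite{kap,mss} bound a compactly supported $u$ in $L^{q_1}_\tau L^{q_2}$, where $1/q_1+1/q_2=1/2$ and $q_2<\infty$, by
\[
\|u(0)\|_{H^\kappa}+\|\p_\tau u(0)\|_{H^{\kappa-1}}+\|\Box u\|_{L^1_\tau H^{\kappa-1}},\qquad\kappa=2/q_1 .
\]
Taking $q_2$ large and using the Sobolev embedding, one bounds the $L^2_\tau L^\infty$ norm by the same expression with any $\kappa>1$. If $\Phi$ is divergence-free, the components of $e^{\tau\Mc}\Phi$ in a local frame, cut off to a ball, solve the wave equation up to first order terms. These terms are controlled by the conserved $H^\kappa$ norm. All unit balls of $\HH$ are isometric, so we may sum the squares over a uniformly locally finite cover. This gives
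\begin{equation}\label{str}
\int_0^1\|e^{\tau\Mc}\Phi\|_\infty\,d\tau\lesssim\|\Phi\|_\kappa,\qquad\kappa>1 .
\end{equation}

Finally, $\mathbb Pu=\nabla\Delta^{-1}\dv u$ commutes with the Hodge Laplacian, so it is bounded on all Sobolev spaces. The kernel of $-\Delta^{-1}$ is $(\coth d-1)/4\pi$, with $d=d(z,v)$. Split it smoothly at $d\sim\ell\le1/2$. The gradient of the inner part has $L^1$ norm $O(\ell)$. In the outer part integrate by parts. The resulting kernel is $O(d^{-3})$ for $d\le1$, and it is $O(e^{-2d})$, hence square integrable, for $d\ge1$. Therefore
\begin{equation}\label{log}
\|\mathbb Pu\|_\infty\lesssim\ell\,\|\nabla u\|_\infty+\ln(1/\ell)\,\|u\|_\infty+\|u\|_0 .
\end{equation}

\end{document}
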